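# A first-order proof of the classification of rigid-body collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Feres and Ward classified the linear collision laws of two rigid bodies in $\mathbb R^n$ that conserve energy and momentum, are reversible, and act through the point of contact. These laws correspond to the subspaces of $\mathbb R^{n-1}$. We give a one-page proof using only the chain rule and linear algebra. The geometry of the configuration space is replaced by a single inequality: a fixed material point of one body cannot enter the other body. No assumption on curvature is needed.

## 1. Known results and what is new

Broomhead and Gutkin [BG] found that planar discs have two conservative collision laws, specular and no-slip. Cox, Feres and Ward proved the classification for general bodies in every dimension [CFW, Theorem 2.1 and Corollaries 2.1–2.2]. It is restated in [CF, Theorem 1.1] for any point at which the boundary of the configuration space $M$ is differentiable. The later accounts [CF, CFZ, CFH] refer to [CFW] for the general proof.

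The geometric content of the theorem is that the normal to $\partial M$ is a velocity change produced by an impulse at the contact point. I know of two earlier routes to this fact.

* **Frame bundles.** In [CFW, §5], a neighbourhood of $\partial M$ is parametrized by the adapted frame bundles of the two bodies. The tangent space to $\partial M$ is found by choosing a principal connection and inverting the sum of the two shape operators. Section 6 then uses this parametrization and a dimension count to prove the main orthogonality relation.
* **Gap functions.** In contact mechanics, one describes $M$ locally by a signed gap between the bodies; see [B, ACP, PG]. The gap is an extremum over points that move along the surfaces. One must show that it is differentiable and compute its derivative, using the implicit function theorem or an envelope theorem. Combined with the classical duality between contact velocities and contact forces [MLS, PG], this gives the shortest route to the theorem that I can assemble from the literature.

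**What is new here is a proof that needs neither construction.** It never parametrizes $\partial M$, finds an equation for it, or locates the contact points of nearby configurations. It uses one explicit function that is nonnegative on $M$ and vanishes at the given configuration. The gradient of such a function must be normal to $\partial M$. This is Step 2 below.

The function is the familiar vertex–face constraint of polyhedral contact. For curved bodies it does not define $M$, but the inequality is all that is needed. Step 1 is the classical duality just mentioned, and Step 3 is standard linear algebra. Both are proved in full.

The argument also removes the standing assumption of [CFW] that the sum of the shape operators is nonsingular.

Section 3 is the entire proof. Sections 4 and 5 are complements and are not used in it.

## 2. Setting and statement

The definitions are those of [CFW].

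**Configurations.** The bodies $B_1,B_2\subset\mathbb R^n$, $n\ge1$, are $n$-dimensional submanifolds with $C^1$ boundary. A placement $g_j=(A_j,a_j)\in SE(n)$ sends the material point $b$ to $g_jb=A_jb+a_j$. The configuration space $M$ is the closure of
$$\{(g_1,g_2)\in SE(n)^2:\ g_1B_1\cap g_2B_2=\emptyset\}.$$
Fix $q=(g_1,g_2)\in\partial M$, with contact point
$$x=g_1b_1=g_2b_2,\qquad b_j\in\partial B_j .$$
Let $\nu_1$ be the outward unit normal of $B_1$ at $b_1$, and put $\nu=A_1\nu_1$.

**Velocities.** Let $T=T_q\,SE(n)^2$, which is $T_qM$ in [CFW]. By left translation, its elements are written $\xi=(Z_j,z_j)_{j=1,2}$, with $Z_j\in\mathfrak{so}(n)$ and $z_j\in\mathbb R^n$. The material point $b_j$ then has velocity $V_j=A_j(Z_jb_j+z_j)$. The relative contact velocity and the *non-slipping subspace* are
$$J\xi=V_2-V_1,\qquad \mathfrak S=\ker J .$$

**Kinetic energy.** Body $j$ has mass $m_j>0$, centre of mass at the origin, and normalized second-moment matrix $L_j$. Put $\mathcal L_jZ=L_jZ+ZL_j$. The kinetic energy metric is
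$$\langle\xi',\xi\rangle=\sum_j m_j\Big[\tfrac12\operatorname{Tr}\big((\mathcal L_jZ_j')Z_j^{\mathsf T}\big)+z_j'\cdot z_j\Big].$$
It is assumed positive definite, so each $\mathcal L_j$ is invertible on $\mathfrak{so}(n)$.

**Impulses.** Write $b\wedge u=ub^{\mathsf T}-bu^{\mathsf T}$. The *impulse subspace* is
$$\mathfrak C=\Big\{\big(\mathcal L_j^{-1}(b_j\wedge u_j),\,u_j\big)_{j=1,2}\ :\ u_j\in\mathbb R^n,\ \ m_1A_1u_1+m_2A_2u_2=0\Big\}.$$

**The normal.** In [CFW, §2.1], $M$ is assumed to have smooth boundary. In [CF], its boundary is assumed differentiable at $q$. In either case the inward unit normal $N\in T$ has the following property, which is all that we assume.

> **(H)** $N$ is a unit vector, and every $\xi$ with $\langle \xi,N\rangle>0$ is the initial velocity of a curve in $M$ starting at $q$.

Proposition 2 shows that such an $N$ exists automatically when compact bodies touch at a single point.

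**Collision maps.** A linear map $C:T\to T$ is a *collision map* if $\langle\xi,N\rangle\le0$ implies $\langle C\xi,N\rangle\ge0$. It is *strict* if it also satisfies the following conditions.

1. *Energy:* $C$ is an isometry.
2. *Momentum:* $\langle C\xi,\tilde w\rangle=\langle\xi,\tilde w\rangle$ for all $\xi\in T$ and $w\in\mathfrak{se}(n)$, where $\tilde w=\frac{d}{dt}\big|_{0}(e^{tw}g_1,e^{tw}g_2)$.
3. *Reversibility:* $C^2=I$.
4. *Impulse at the contact point:* $C\xi-\xi\in\mathfrak C$ for all $\xi\in T$.

**Theorem 1** (Cox–Feres–Ward). *Assume* (H), *and put $E=\mathfrak C\cap N^\perp$.*

**(a)** *We have $\mathfrak C=\mathfrak S^\perp$ and $N\in\mathfrak C$. Hence*
$$T=\mathfrak S\oplus E\oplus\mathbb RN$$
*is an orthogonal sum. Moreover, $\dim E=n-1$.*

**(b)** *The strict collision maps are exactly the linear isometric involutions that fix $\mathfrak S$ pointwise and send $N$ to $-N$.*

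**(c)** *Restriction to $E$ identifies the strict collision maps with the involutions in $O(E)\cong O(n-1)$. Taking the $(-1)$-eigenspace in $E$ identifies them with*
$$\bigsqcup_{k=0}^{n-1}\operatorname{Gr}(k,E).$$
*The component of roughness rank $k$ is $O(n-1)/(O(k)\times O(n-1-k))$, of dimension $k(n-1-k)$.*

The condition $CN=-N$ in (b) is stated just after Corollary 2.1 in [CFW], and is part of the statement in [CFZ, Proposition 2.1].

## 3. Proof

We use the following observation twice.

> **(∗)** If $\langle v,\xi\rangle\ge0$ whenever $\langle N,\xi\rangle>0$, then $v=\|v\|N$.

Indeed, taking $\xi=N+s\eta$, with $\eta\perp N$ and $s\in\mathbb R$ arbitrary, gives $\langle v,\eta\rangle=0$ and $\langle v,N\rangle\ge0$.

### Step 1. Impulses are dual to contact velocities

For $p\in\mathbb R^n$, let $Kp$ be the element of $\mathfrak C$ with $m_2A_2u_2=p=-m_1A_1u_1$. Then $K:\mathbb R^n\to\mathfrak C$ is a linear isomorphism. For skew-symmetric $Z$,
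$$\operatorname{Tr}\big((b\wedge u)Z^{\mathsf T}\big)=u\cdot Zb-b\cdot Zu=2\,u\cdot Zb .$$
Therefore
$$\langle Kp,\xi\rangle=\sum_j m_ju_j\cdot(Z_jb_j+z_j)=\sum_j m_jA_ju_j\cdot V_j=p\cdot J\xi. \tag{1}$$
So $\xi\perp\mathfrak C$ if and only if $J\xi=0$. That is, $\mathfrak C=\mathfrak S^\perp$.

### Step 2. A point of one body cannot enter the other

Near $b_1$, write $B_1=\{f\le0\}$, where $f$ is $C^1$ and $\nabla f(b_1)=\nu_1$. For $(g_1',g_2')$ near $q$, put
$$h(g_1',g_2')=f\big((g_1')^{-1}g_2'\,b_2\big).$$
Here $b_2$ is a fixed material point. We have $h(q)=0$. When the bodies are disjoint, $g_2'b_2\notin g_1'B_1$, so $h>0$. By continuity, $h\ge0$ on $M$ near $q$. Thus (H) gives
$$dh_q(\xi)\ge0\quad\text{whenever}\quad\langle N,\xi\rangle>0. \tag{2}$$

To compute $dh_q$, take any smooth curve $(g_1(t),g_2(t))$ through $q$ with velocity $\xi$, and put $y(t)=g_1(t)^{-1}g_2(t)b_2$. Then $y(0)=b_1$. Differentiating $g_1(t)y(t)=g_2(t)b_2$ at $0$ gives $V_1+A_1\dot y(0)=V_2$. Hence, by (1),
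$$dh_q(\xi)=\nu_1\cdot\dot y(0)=\nu\cdot J\xi=\langle K\nu,\xi\rangle. \tag{3}$$
Since $K\nu\ne0$, statements (2), (3) and (∗) give
$$N=\frac{K\nu}{\|K\nu\|}\in\mathfrak C. \tag{4}$$
As $\dim\mathfrak C=n$, this proves (a).

### Step 3. The classification

Let $C$ satisfy conditions 1 and 3. Then $C^*=C^{-1}=C$. We translate the three remaining requirements.

* *Condition 4* says that $\operatorname{im}(C-I)\subset\mathfrak S^\perp$. Taking orthogonal complements, this is equivalent to $\mathfrak S\subset\ker(C-I)$.
* *Condition 2* follows from condition 4. Under $\tilde w$, both contact points have velocity $\frac{d}{dt}\big|_0e^{tw}x$. So $\tilde w\in\mathfrak S$, and $\tilde w\perp C\xi-\xi$.
* *Being a collision map* means, after replacing $\xi$ by $-\xi$, that $\langle -CN,\xi\rangle\ge0$ whenever $\langle N,\xi\rangle\ge0$. By (∗) and $\|CN\|=1$, this is equivalent to $CN=-N$.

This proves (b).

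By (a) and (b), the strict collision maps are exactly the maps
$$I\oplus R\oplus(-I)\quad\text{on}\quad\mathfrak S\oplus E\oplus\mathbb RN,$$
where $R$ is any orthogonal involution of $E$. Such an $R$ equals $-I$ on a unique subspace $F\subset E$ and $I$ on its orthogonal complement, and every $F$ occurs.

The group $O(E)$ acts transitively on $k$-dimensional subspaces, with stabilizer $O(k)\times O(n-1-k)$. The quotient has dimension
$$\tbinom{n-1}{2}-\tbinom k2-\tbinom{n-1-k}{2}=k(n-1-k).$$
This proves (c). ∎

## 4. Complements

### The hypothesis (H) is automatic for one-point contact

We did not use the curvature criterion [CFW, Proposition 2.1] for smoothness of $\partial M$. Under a compactness assumption, no regularity of $\partial M$ need be assumed at all.

**Proposition 2.** *Suppose that $B_1$ is closed, $B_2$ is compact, and $g_1B_1\cap g_2B_2=\{x\}$. Then* (H) *holds with $N=K\nu/\|K\nu\|$.*

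*Proof.* Let $\langle K\nu,\xi\rangle>0$, and take a smooth curve $(g_1(t),g_2(t))$ through $q$ with velocity $\xi$. For $(t,b)$ near $(0,b_2)$, put
$$\varphi(t,b)=f\big(g_1(t)^{-1}g_2(t)b\big).$$
Identity (3), which did not use (H), gives $\partial_t\varphi(0,b_2)>0$. So $\partial_t\varphi>0$ on $[0,\varepsilon]\times D$, for some $\varepsilon>0$ and some open neighbourhood $D$ of $b_2$.

For $b\in B_2\cap D$ we have $\varphi(0,b)\ge0$, since the bodies meet only at $x$. Hence $\varphi(t,b)>0$ for $0<t\le\varepsilon$, and these points lie outside the first body.

The compact set $g_1^{-1}g_2(B_2\setminus D)$ is disjoint from the closed set $B_1$, and remains so under a small motion. The bodies are therefore disjoint for all small $t>0$, and the curve lies in $M$. ∎

For example, let the planar body $\{(s,t):s^4+t^4\le1\}$ rest at $(0,-1)$ on a flat side of another convex body. Both curvatures vanish there. Tilting by an angle $\alpha$ moves the contact point a distance of order $|\alpha|^{1/3}$, so the contact point is not a differentiable function of the configuration. The hypothesis of [CFW] fails, but Theorem 1 applies.

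When the contact points do depend smoothly on $q$, as in [CFW], the maps $J$ and $K$ are smooth and have constant rank $n$. The decomposition in (a) is then a decomposition into smooth subbundles.

### The roughness directions lie in the contact plane

By Theorem 1, the full $(-1)$-eigenspaces of strict collision maps are exactly the subspaces of $\mathfrak C$ containing $N$. By (4), these are the spaces $KW$, where
$$W=\mathbb R\nu\oplus U,\qquad U\subset\nu^\perp .$$
So the strict maps $C_U$ are indexed, without any choice of frame, by the subspaces $U$ of the physical contact plane.

The equation $\xi^+=C_U\xi$ means that $\xi^+-\xi\in KW$ and $\xi^++\xi\perp KW$. By (1), the second condition is $J\xi^++J\xi\perp W$. Thus $C_U$ is the unique law in which *the impulse lies in $W$ and the $W$-component of the relative contact velocity is reversed*. The choice $U=0$ is specular reflection, and $U=\nu^\perp$ is the completely rough collision.

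## 5. The invariant measure

The other theorem of [CFW], Theorem 2.2, says that the billiard map preserves the canonical volume form up to sign if the field $q\mapsto C_q$ is parallel. This also has a short proof, in which parallelism is not needed. I claim no priority for this observation.

Let $M$ have smooth boundary, put $r=\dim\partial M$, and fix an energy $\mathcal E>0$. Define
$$\Sigma^\pm=\{(q,v):\ q\in\partial M,\ \tfrac12\|v\|^2=\mathcal E,\ \pm\langle v,N_q\rangle>0\}.$$
Let $\pi:TM\to M$ be the projection and $\theta_v=\langle v,d\pi(\cdot)\rangle$ the canonical one-form. The canonical volume form on $\Sigma^\pm$ is the top power $\Omega=(d\theta)^r$. The billiard map is free flight from $\Sigma^+$ to $\Sigma^-$, followed by $C(q,v)=(q,C_qv)$.

**Proposition 3.** *For every piecewise smooth field of strict collision maps, the billiard map preserves $\Omega$ up to sign, wherever the flight time and the field are smooth.*

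*Proof.* The geodesic flow $\phi_t$ is Hamiltonian. So it preserves $d\theta$, and its generator lies in the kernel of $d\theta$ restricted to an energy level. At a state with flight time $\tau$, the differential of free flight differs from $d\phi_\tau$ only by multiples of that generator. Hence free flight preserves $d\theta$ and $\Omega$.

For the collision, choose a local orthonormal frame $e_1,\dots,e_r$ on $\partial M$, with dual coframe $\eta_1,\dots,\eta_r$. Put $y_i=\langle v,e_i\rangle$. Then $(q,y)$ parametrizes each of $\Sigma^\pm$, and
$$\theta=\sum y_i\eta_i,\qquad d\theta=\sum dy_i\wedge\eta_i+\sum y_i\,d\eta_i .$$
A nonzero term of $(d\theta)^r$ must contain every $dy_i$, so the second sum does not contribute:
$$\Omega=r!\;dy_1\wedge\eta_1\wedge\dots\wedge dy_r\wedge\eta_r .$$
Since $C_q$ is an isometry reversing $N_q$, the collision acts as $(q,y)\mapsto(q,Q(q)y)$ with $Q(q)$ orthogonal. Its differential is block triangular, with diagonal blocks $I$ and $Q(q)$. Therefore $C^*\Omega=(\det Q)\,\Omega=\pm\Omega$. ∎
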